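\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\be}{\mathbf{e}}

\title{Minimal Linear Codes with the Smallest Weight Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $q$-ary linear code with $w_{\min}/w_{\max}>(q-1)/q$ is minimal. Heng, Ding and Zhou found the first infinite family of nonbinary minimal codes that violate this condition of Ashikhmin and Barg. We determine how far the condition can fail. First, for every $q$ and $m\ge5$, we find all minimum distances of the minimal $[q^m-1,m+1]$ codes from functions that violate it, and the smallest ratio for each distance. Second, for $k\ge3$ we prove that the smallest ratio of a minimal $[n,k]$ code is exactly $((q-1)(k-1)+1)/(n-k+1)$ whenever $n\ge\kappa_q qk$, where $\kappa_q<3$ and $\kappa_q\to2$ as $q\to\infty$. The same ratio is attained by codes from vectorial functions, with dimensions up to a constant fraction of the largest possible.
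\end{abstract}

\section{Introduction}

Throughout, $q$ is a prime power and an $[n,k,d]$ code is a $k$-dimensional subspace of $\F_q^n$ with minimum distance $d$. Its smallest and largest nonzero Hamming weights are written $w_{\min}$ and $w_{\max}$. The code is \emph{minimal} if the support of one nonzero codeword contains that of another only when the two are proportional. It is \emph{projective} if the columns of a generator matrix are pairwise independent. Minimal codes are used in secret sharing, and the classical test for them is the following.

\begin{lemma}[Ashikhmin--Barg \cite{AB}]
If $w_{\min}/w_{\max}>(q-1)/q$, then the code is minimal.
\end{lemma}

We call this inequality the \emph{AB condition}. Infinite families of binary minimal codes violating it appeared in \cite{CH,DHZ}. They have the form
\begin{equation}\label{eq:Cf}
\C_F=\{(u\cdot F(x)+v\cdot x)_{x\in\F_q^m\setminus\{0\}}: u\in\F_q^r,\ v\in\F_q^m\},
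\end{equation}
where $F$ takes values in $\F_q^r$, with $r=1$. In that case we write $f$ for $F$. Heng, Ding and Zhou \cite[Theorem 18]{HDZ} obtained ternary minimal codes $\C_f$ with parameters
$$\Big[3^m-1,\ m+1,\ \sum_{i=1}^{j}2^i\binom mi\Big],\qquad m\ge5,\quad 2\le j\le\lfloor (m-1)/2\rfloor,$$
and decided which of them violate the AB condition. Their theorem was extended to other fields and functions in \cite{BB,BoBo,MQRT,WLC,Pelen}. Ternary families with $r>1$ were given in \cite{LGL,LL}. The latter paper treats $r\le m$ and asks for an extension to all odd primes.

These papers supply particular families. The natural limits for such families are the bounds $w_{\min}\ge(q-1)(k-1)+1$ and $w_{\max}\le n-k+1$, valid for all minimal codes \cite{ABNR,TQLZ}. The first is attained by the tetrahedron code, of length $(q-1)\binom k2+k$ \cite{ABN,BBG}, and by some binary codes $\C_f$ \cite[Section 5]{WLC}. One can also lower $w_{\min}/w_{\max}$ by appending coordinates \cite{CCXL}, so the ratio should be studied with both $n$ and $k$ fixed. We know of no earlier determination of its minimum.

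Our first aim is to replace the family of \cite{HDZ} by a complete answer. Theorem~\ref{thm:A} lists, for all $q$ and $m\ge5$, every minimum distance of a minimal code $\C_f$ violating the AB condition. For each distance it gives the largest possible $w_{\max}$.

Our second aim is to attain both general bounds in a single code. Theorem~\ref{thm:B} does this for codes $\C_F$ with $2\le r\le q^{m-1}/6-qm$. Theorem~\ref{thm:C} does it for all $k\ge3$ and $n\ge\kappa_q qk$. For comparison, there is no minimal code with $n<(q+1)(k-1)$, and the random constructions of \cite{HN,BDGP}, which prescribe no weights, have length $(2+o(1))qk$ as $q\to\infty$. Our bound has the same leading term.

Section~\ref{sec:aux} collects bounds and estimates. Section~\ref{sec:crit} proves the minimality criterion behind our constructions. Codes from functions are treated in Section~\ref{sec:fun} and codes of arbitrary length in Section~\ref{sec:gen}. Section~\ref{sec:end} states what remains open.

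\section{Known bounds and auxiliary estimates}\label{sec:aux}

\begin{lemma}[\cite{ABNR}; see also \cite{TQLZ}]\label{lem:known}
A minimal $[n,k]$ code over $\F_q$ with $k\ge2$ satisfies
$$w_{\min}\ge(q-1)(k-1)+1,\qquad w_{\max}\le n-k+1,\qquad n\ge(q+1)(k-1).$$
\end{lemma}

Let $\be_1,\be_2,\dots$ be the unit vectors. Let $T_j\subseteq\F_q^j$ be the Hamming ball of radius one about the all-one vector. It has $(q-1)j+1$ points, all of weight at least two if $j\ge3$. Every nonconstant affine function has a zero in $T_j$, as one sees by varying a coordinate on which it depends. This is the standard extremal example for the theorem of Jamison and Brouwer--Schrijver \cite{J,BS}.

Define
$$\rho=\frac2q-\frac2{q^2}+\frac1{q^4},\qquad
\lambda=\frac{q+\sqrt{q^2+4(q-1)^2}}2,\qquad
\kappa_q=1+\frac{\ln\lambda}{\ln(1/\rho)}.$$
Then
\begin{equation}\label{eq:const}
\lambda\rho^2<1\quad\text{and}\quad q^2\rho^3<1.
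\end{equation}
For $q\ge8$ this follows from $\rho<2/q$ and $\lambda<2q$. For $q=2,3,4,5,7$, substitution shows that both quantities are below $0.9$. Thus $\kappa_q<3$, and $\kappa_q=2+O(1/\log q)$.

\begin{lemma}\label{lem:prob}
Let $\alpha,\beta:\F_q\to\F_q$ be affine functions. The probability that no $\tau$ satisfies $\alpha(\tau)=0\ne\beta(\tau)$ is at most $\rho$ in each of these cases:
\begin{itemize}
\item[(a)] $\alpha$ and $\beta$ are uniformly random and independent;
\item[(b)] $\alpha$ is uniformly random, and $\beta$ is fixed and not identically zero;
\item[(c)] $\alpha$ is fixed and has a zero, and $\beta$ is uniformly random.
\end{itemize}
\end{lemma}

\begin{proof}
A uniform $\alpha$ has a unique, uniformly distributed zero with probability $1-1/q$. It vanishes identically with probability $q^{-2}$. So in case (a) a suitable $\tau$ exists with probability $(1-1/q)^2+q^{-2}(1-q^{-2})=1-\rho$. In case (b) this probability is at least $(1-1/q)^2+q^{-2}$, and in case (c) it is at least $1-1/q$. Both exceed $1-\rho$.
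\end{proof}

The next estimate will be combined with the sphere-packing bound.

\begin{lemma}\label{lem:binom}
Let $e\ge1$ and $p$ be integers with $2e\le p\le(2qe-1)/(q-1)$. Put $N=qp+2q-1$ if $q\ge3$, and $N=2p+7$ if $q=2$. Then $(q-1)^e\binom Ne\ge q^p$.
\end{lemma}

\begin{proof}
Let $q\ge3$. Since $e!\le((e+1)/2)^e$, the left side is at least $\varphi(p/e)^e$, where
$$\varphi(x)=2(q-1)\frac{(qx-1)e+2q}{e+1}.$$
As $\varphi$ is affine and $q^x$ is convex, it suffices to check $\varphi(x)\ge q^x$ at $x=2$ and at $x_1=2q/(q-1)$. We have $\varphi(2)\ge2(q-1)(2q-1)\ge q^2$. Since $qx_1-1\ge2q$ and $q^2\le3^{q-1}$,
$$\varphi(x_1)\ge(q-1)(qx_1-1+2q)=4q^2-3q+1>3q^2\ge q^{x_1}.$$

Let $q=2$. The function $\ln\binom{2p+7}e$ is concave in $p$, so it suffices to check $p=2e$ and $p=4e-1$. In the first case $\binom{4e+7}e\ge4^e$. In the second we use the entropy estimate $\binom{8e}e\ge(8^8/7^7)^e/\sqrt{7e}$ from \cite[Ch.~10, Lemma 7]{MS}. Since $(8^8/7^7)^e\ge20^e\ge16^e(1+e/4)\ge16^e\sqrt e$, we get
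\[\binom{8e+5}e\ge\Big(1+\frac5{8e}\Big)^e\binom{8e}e\ge\frac{13}{8\sqrt7}\,16^e>2^{4e-1}.\qedhere\]
\end{proof}

\section{A sufficient condition for $q$-ary linear codes to be minimal}\label{sec:crit}

A list of $n$ vectors of $\F_q^k$, called \emph{columns}, defines a code whose words are obtained by evaluating linear forms on the list. We use the same letter for a form and its codeword. A vector $g$ \emph{separates} the ordered pair of forms $(a,b)$ if $a(g)=0\ne b(g)$. For $k\ge2$, the code is minimal of dimension $k$ exactly when every linearly independent pair is separated by a column. This is the description by cutting blocking sets in \cite{ABN,TQLZ}.

If exactly $\delta$ columns separate $(a,b)$, counting coordinate by coordinate gives
\begin{equation}\label{eq:id}
\sum_{\tau\in\F_q}\wt(b+\tau a)=(q-1)\wt(a)+q\delta.
\end{equation}
This is a form of the identity behind the criterion in \cite[Section 3]{HDZ}.

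Now let $k\ge3$ and fix independent forms $c$ and $h$, which are intended to have small and large weight, respectively. Put
$$X=\{g\in\F_q^k: c(g)=0,\ h(g)=1\}.$$
Appending a column from $X$ changes neither the weight of $c$ nor the number of zeros of $h$. Call a pair $(a,b)$ \emph{regular} if some point of $X$ separates it.

\begin{theorem}\label{thm:crit}
The code is minimal of dimension $k$ if the following hold:
\begin{itemize}
\item[(i)] the columns lying in $\ker c\cap\ker h$ span this space;
\item[(ii)] for each form $a\notin\langle c\rangle$, some column separates $(a,c)$;
\item[(iii)] each regular pair is separated by some column.
\end{itemize}
\end{theorem}

\begin{proof}
Let $(a,b)$ be independent and not regular, and let $K=\ker a\cap\ker c$. A vector of $K$ on which $b$ and $h$ are both nonzero would have a multiple in $X$ separating $(a,b)$. Hence $K\subseteq\ker b\cup\ker h$. No vector space is a union of two proper subspaces, so $b$ or $h$ lies in $\langle a,c\rangle$.

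If $b\in\langle a,c\rangle$, then $a\notin\langle c\rangle$, and the column given by (ii) separates $(a,b)$. Otherwise $\langle a,c\rangle=\langle c,h\rangle$ and $b$ is outside this space. By (i), $b$ is nonzero on a column in $\ker c\cap\ker h$, and $a$ vanishes there.
\end{proof}

\begin{lemma}\label{lem:reg}
Let $(a,b)$ be regular.
\begin{itemize}
\item[(1)] At least $(q-1)q^{k-4}$ points of $X$ separate $(a,b)$.
\item[(2)] Let $y\in X$ and $y'\in\ker c\cap\ker h$ be uniform and independent. The probability that no point $y+\tau y'$, $\tau\in\F_q$, separates $(a,b)$ is at most $\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
The zeros of $a$ in $X$ form an affine space of dimension at least $k-3$, on which $b$ is not identically zero. This gives (1).

For (2), note that a nonconstant affine function on $X$ restricts to a uniform affine function of $\tau$. If $a$ vanishes on $X$, then either $b$ is a nonzero constant on $X$ or Lemma~\ref{lem:prob}(c) applies. Otherwise $a$ is nonconstant on $X$. If the linear parts of $a|_X$ and $b|_X$ are independent, Lemma~\ref{lem:prob}(a) applies. If not, subtracting a multiple of $a$ makes $b$ a nonzero constant on $X$, and Lemma~\ref{lem:prob}(b) applies.
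\end{proof}

\section{Minimal linear codes from functions violating the Ashikhmin--Barg condition}\label{sec:fun}

In this section $n=q^m-1$ and $\theta=q^m-q^{m-1}$. Every nonzero linear function of $x$ gives a codeword of weight $\theta$. Until Section~\ref{sec:vec} we assume that $m\ge5$ and that $f$ is not linear, so that $\C_f$ has dimension $m+1$.

\subsection{Which weights are possible?}

\begin{lemma}\label{lem:W}
If $\C_f$ is minimal with minimum distance $d$, then
$$w_{\max}\le W(d):=\min\{\theta+d-q,\ q^m-m-1\}.$$
\end{lemma}

\begin{proof}
The second bound comes from Lemma~\ref{lem:known}. The average of $\wt(f+v\cdot x)$ over $v$ is $n(q-1)/q<\theta$, so a word $c$ of weight $d$ is not linear. Every codeword is therefore linear, a multiple of $c$, or a multiple of $\ell-c$ with $\ell\ne0$ linear. The first two kinds have weight at most $\theta+d-q$, because $d,\theta\ge q$.

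For the third kind, let $n_\tau$ count the $x$ with $c(x)\ne0$ and $\ell(x)=\tau c(x)$. These $q$ numbers sum to $d$. Each is positive, since $(\ell-\tau c,c)$ is separated. Hence $\wt(\ell-c)=\theta+n_0-n_1\le\theta+d-q$.
\end{proof}

For a minimal code $\C_f$, write
$$w_{\min}=\theta-m+t,\qquad w_{\max}=n-m-s,$$
where $t$ is an integer and $s\ge0$. Since $q\theta=(q-1)(n+1)$, the AB condition is violated if and only if
\begin{equation}\label{eq:viol}
m\ge(q-1)(s+1)+qt.
\end{equation}

\begin{lemma}\label{lem:top}
If $\C_f$ is minimal, violates the AB condition and has $t\ge1$, then $(q-1)t\le s+1$ and $(q-1)t\le2$.
\end{lemma}

\begin{proof}
Let $h$ be a word of maximum weight and $Z$ its set of zero coordinates. By \eqref{eq:viol}, $|Z|=m+s<2m<q^{m-1}-1$, so $h$ is not linear. By minimality no nonzero linear function vanishes on $Z$. Thus the linear functions restrict to an $[m+s,m,\delta]$ code on $Z$, for some $\delta\ge1$.

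Choose a linear $\ell$ of weight $\delta$ on $Z$. Equation \eqref{eq:id} for $(h,\ell)$ gives $\theta+(q-1)w_{\min}\le(q-1)w_{\max}+q\delta$, that is,
\begin{equation}\label{eq:delta}
q\delta\ge(q-1)(s+1+t).
\end{equation}
The Singleton bound $\delta\le s+1$ now yields $(q-1)t\le s+1$. Substituting this into \eqref{eq:delta} gives $\delta\ge(q-1)t$.

Suppose that $(q-1)t\ge3$. Write $\delta=2e+1+\eta$ with $e\ge1$ and $\eta\in\{0,1\}$, and put $p=s-\eta$. Puncturing $\eta$ coordinates leaves an $e$-error-correcting $[m+p,m]$ code. We have $p\ge2e$, and \eqref{eq:delta} gives
$$(q-1)p\le2qe+1+\eta-(q-1)t\le2qe-1.$$
By \eqref{eq:viol}, $m+p\ge qp+q-1+qt\ge N$, with $N$ as in Lemma~\ref{lem:binom}. The sphere-packing bound then gives $(q-1)^e\binom Ne<q^p$, contrary to that lemma.
\end{proof}

\subsection{A construction of minimal codes}

Let $Z_1=\{\be_1,\dots,\be_m\}$ and $Z_2=Z_1\cup\{-\be_1-\dots-\be_m\}$. Put
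$$S_0=(T_{m-1}\times\{0\})\cup\{x:x_m=1\}\cup\{\tau\be_m:\tau\ne0\}.$$
For $Z\in\{Z_1,Z_2\}$ and $S_0\subseteq S\subseteq\F_q^m\setminus\{0\}$, define
\begin{equation}\label{eq:f}
f_{Z,S}(x)=\begin{cases}0&\text{if }x\in Z,\\ 1&\text{if }x\in S\setminus Z,\\ x_m&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:min}
For $f=f_{Z,S}$, the code $\C_f$ is minimal of dimension $m+1$.
\end{lemma}

\begin{proof}
The columns are $(f(x),x)$. We apply Theorem~\ref{thm:crit} with $h$ the first coordinate and $c=h-x_m$. The columns at $\be_1,\dots,\be_{m-1}$ give (i). All but at most two points of $X=\{(1,x):x_m=1\}$ are columns. By Lemma~\ref{lem:reg}(1), a regular pair is separated by at least $(q-1)q^{m-3}\ge4$ points of $X$. So (iii) holds.

For (ii), write $a=\alpha c+\beta h+v\cdot(x_1,\dots,x_{m-1})$ with $(\beta,v)\ne0$. On $T_{m-1}\times\{0\}$ we have $c=h=1$, and $a$ has a zero there if $v\ne0$. If $v=0$, it suffices that $h/c$ takes every value on the columns with $c\ne0$. It takes the value $0$ at $\be_m$, the value $1$ on $T_{m-1}\times\{0\}$, and the remaining values $1/(1-\tau)$ at $\tau\be_m$ for $\tau\ne0,1$.
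\end{proof}

\subsection{All minimum distances and their smallest ratios}

Define
$$\varepsilon=\begin{cases}
2&\text{if }q=2\text{ and }m\ge6,\\
1&\text{if }(q,m)=(2,5),\text{ or }q=3\text{ and }m\ge7,\\
-1&\text{if }q\ge m+2,\\
0&\text{otherwise.}\end{cases}$$

\begin{theorem}\label{thm:A}
Let $m\ge5$. A minimal $[q^m-1,m+1,d]$ code $\C_f$ with $w_{\min}/w_{\max}\le(q-1)/q$ exists if and only if
$$(q-1)m+1\le d\le q^m-q^{m-1}-m+\varepsilon.$$
For each such $d$, the largest $w_{\max}$ of a minimal code $\C_f$ with minimum distance $d$ is
$$\begin{cases}q^m-m-2&\text{if }(q,d)=(2,\theta-m+2)\text{ or }(3,\theta-m+1),\\
\min\{\theta+d-q,\ q^m-m-1\}&\text{otherwise.}\end{cases}$$
It is attained by one of the functions \eqref{eq:f}.
\end{theorem}

\begin{proof}
We begin with necessity. Lemma~\ref{lem:known} gives the lower bound on $d$. If $q\ge m+2$, then \eqref{eq:viol} forces $t\le-1$. In all cases Lemma~\ref{lem:top} gives $(q-1)t\le2$. If $(q-1)t=2$, it also gives $s\ge1$, and then \eqref{eq:viol} requires $m\ge6$ for $q=2$ and $m\ge7$ for $q=3$. Hence $t\le\varepsilon$.

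For the constructions, first consider $S=\F_q^m\setminus\{0\}$ and $v\ne0$. The function $1+v\cdot x$ has weight $\theta-1$ on the nonzero vectors. Correcting its values on $Z$ gives
\begin{equation}\label{eq:end}
\wt(f_{Z,S}+v\cdot x)=\theta-1-N_0+N_{-1},\qquad N_\tau=|\{x\in Z:v\cdot x=\tau\}|.
\end{equation}
The nonzero words that are not multiples of these have weight $\theta$ or $n-|Z|>\theta$. Now let $d=\theta-m+t$ be in the stated range.

\emph{Case 1: $(q-1)t\ne2$.} Take $Z=Z_1$. Enlarge $S$ from $S_0$ to $\F_q^m\setminus\{0\}$ one point at a time, adding the points with $x_m=0$ first. Every code in this sequence is minimal by Lemma~\ref{lem:min}. Let $c$ and $h$ be as in its proof.

Let $\sigma$ count the points of $S\setminus Z$ with $x_m=0$. As long as only points with $x_m=0$ have been added,
$$\wt(c)=\sigma+q-1,\qquad\wt(h)=\sigma+\theta-1\ge\theta+w_{\min}-q.$$
Afterwards $\wt(h)=n-m$. By Lemma~\ref{lem:W}, every code in the sequence has $w_{\max}=W(w_{\min})$.

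At the start $\wt(c)=(q-1)m+1$, so this is the minimum distance. At the end, \eqref{eq:end} gives $w_{\min}\ge\theta-m$, since $N_0\le m-1$. For $q=2$ it gives $w_{\min}\ge\theta-m+1$, since also $N_{-1}\ge1$. Each step changes at most one column, and so changes $w_{\min}$ by at most one. Therefore some code in the sequence has minimum distance $d$.

It remains to see that this code violates the AB condition. If $W(d)=n-m$, then $s=0$. In that case \eqref{eq:viol} holds, because $t\le-1$, or $t=0$ and $q\le m+1$, or $t=1$ and $q=2$. Otherwise $W(d)=\theta+d-q$ and
$$d\le q^{m-1}+q-m-1\le(q-1)(\theta-q),$$
which gives $qd\le(q-1)W(d)$.

\emph{Case 2: $(q-1)t=2$.} Take $Z=Z_2$ and $S=\F_q^m\setminus\{0\}$. For $v\ne0$, the values $v\cdot x$ with $x\in Z_2$ sum to zero, so $j\ge2$ of them are nonzero. The weight in \eqref{eq:end} equals $\theta-m-2+j+N_{-1}$. If $q=2$, then $N_{-1}=j$. If $q=3$ and $j=2$, then $N_{-1}=1$. As $v=\be_1$ gives $j=2$, the minimum distance is $\theta-m+2$ for $q=2$ and $\theta-m+1$ for $q=3$.

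The word $f_{Z,S}$ has weight $n-m-1$, so $s\le1$ and \eqref{eq:viol} holds. Any minimal $\C_f$ with this $t$ and with $s=0$ would also satisfy \eqref{eq:viol}, contradicting Lemma~\ref{lem:top}. Thus $n-m-1$ is the largest possible maximum weight.
\end{proof}

Since $d/(\theta+d-q)$ increases with $d$, we obtain the following from Lemma~\ref{lem:W} and the start of the sequence in Case 1.

\begin{corollary}
For $m\ge5$, the smallest value of $w_{\min}/w_{\max}$ among minimal $[q^m-1,m+1]$ codes $\C_f$ is
$$\frac{(q-1)m+1}{(q-1)(q^{m-1}+m-1)},$$
and $f_{Z_1,S_0}$ attains it.
\end{corollary}

\begin{example}
For $q=3$ and $m=5$, the code of \cite{HDZ} has ratio $50/185$. Theorem~\ref{thm:A} gives exactly the distances $11\le d\le157$. The smallest ratio is $11/170$, and the smallest ratio with $d=50$ is $50/209$. For $m=7$ the distances are $15\le d\le1452$ and the smallest ratio is $15/1470$, compared with $98/1517$ in \cite{HDZ}.
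\end{example}

\subsection{Codes from vectorial functions}\label{sec:vec}

With two or more component functions, the restriction $w_{\max}\le\theta+d-q$ disappears.

\begin{theorem}\label{thm:B}
Let $m\ge3$, $2\le r\le q^{m-1}/6-qm$ and $k=m+r$. There is a function $F:\F_q^m\setminus\{0\}\to\F_q^r$ such that $\C_F$ is a minimal $[q^m-1,k]$ code with $w_{\min}=(q-1)(k-1)+1$ and $w_{\max}=q^m-k$.
\end{theorem}

\begin{proof}
Put $L=q^{m-1}$. Identify $\F_q^m$ with $\F_q\times\F_L$ and fix $\gamma\in\F_L\setminus\F_q$. The $L$ affine lines $\{(\tau,(\tau+\gamma)y):\tau\in\F_q\}$, $y\in\F_L$, partition $\F_q^m$. In this proof, ``line'' means one of these.

With $\Tr$ the trace to $\F_q$, a nonconstant affine function restricts to the line indexed by $y$ as
$$\alpha_0+\Tr(\omega\gamma y)+(\alpha_1+\Tr(\omega y))\tau,\qquad(\alpha_1,\omega)\ne0.$$
If $\omega=0$, it has one zero on each line. Otherwise its two coefficients are equidistributed over $\F_q^2$ as $y$ varies. So it vanishes identically on at most $L/q^2\le L/4$ lines, and has no zero on at most $(q-1)L/q^2\le L/4$ lines.

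Write the columns as $(x,F(x))=(x,g,h,c)$ with $g\in\F_q^{r-2}$. Reserve the lines meeting $T_m\cup\{0,\be_1,\dots,\be_m\}$, together with $r-1$ further lines $\ell_1,\dots,\ell_{r-1}$. The number of reserved lines is $R\le qm+r+1<L/4$. Call the other lines \emph{free}. Define $F$ as follows.
\begin{itemize}
\item On $T_m$ put $F=(0,1,1)$, and at $\be_1,\dots,\be_m$ put $F=(0,0,0)$.
\item For $j\le r-2$, give the $q$ points of $\ell_j$ the values $(\be_j,0,0)$ and $(\tau\be_j,1,1)$, $\tau\ne0$.
\item Give $q-1$ points of $\ell_{r-1}$ the values $(0,\tau,1)$, $\tau\ne1$.
\item Elsewhere on the reserved lines put $F=(0,1,0)$.
\item On each free line put $F=(G(\tau),1,0)$, where $G:\F_q\to\F_q^{r-2}$ is a uniformly random affine map, chosen independently for each line.
\end{itemize}
Then $c$ has weight $(q-1)(k-1)+1$ and $h$ has exactly $k-1$ zeros. By Lemma~\ref{lem:known}, it suffices to verify the hypotheses of Theorem~\ref{thm:crit}.

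The $k-2$ columns with $c=h=0$ are independent, which gives (i). A form $a\notin\langle c\rangle$ has a zero with $c=1$ on $T_m$ if it involves $x$. If it involves $g_j$ but not $x$, it has one on $T_m\cup\ell_j$. In the remaining case it has one on $T_m\cup\ell_{r-1}$. This gives (ii).

For (iii), write the restrictions of a regular pair to $X$ as $a=\alpha(x)+u\cdot g$ and $b=\beta(x)+u'\cdot g$, with $\alpha,\beta$ affine. There are at most $q^{2k-2}$ such pairs of restrictions.

\emph{Case 1: $u=u'=0$.} Let $E=\{x:\alpha(x)=0\ne\beta(x)\}$, which is nonempty. If $\alpha$ is identically zero, then $E$ meets at least $3L/4$ lines. Otherwise $\alpha$ is nonconstant, $|E|\ge(1-1/q)L$, and at most $L/q^2$ lines contain more than one point of $E$. So $E$ meets at least $(1-1/q)L-(q-1)L/q^2\ge L/4$ lines. In both situations $E$ meets a free line, and the pair is separated.

\emph{Case 2: $(u,u')\ne0$.} If $u,u'$ are independent, Lemma~\ref{lem:prob}(a) applies on every free line. If $u\ne0$ and $u'\in\langle u\rangle$, subtract a multiple of $a$ from $b$ to make $u'=0$. Then $\beta$ is not identically zero, and part (b) applies on all but at most $L/4$ free lines. If $u=0$, then $\alpha$ has a zero, and part (c) applies on all but at most $L/4$ free lines. Since $3L/4-R\ge3k$, the pair is left unseparated with probability at most $\rho^{3k}<q^{-2k}$, by \eqref{eq:const}.

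The union bound shows that some choice of $F$ satisfies (iii).
\end{proof}

By Lemma~\ref{lem:known}, a minimal code $\C_F$ of dimension $m+r$ has $r<q^{m-1}$. The range of $r$ in Theorem~\ref{thm:B} is therefore optimal up to a factor $6+o(1)$ as $m\to\infty$.

\section{Minimal linear codes of arbitrary length with the smallest ratio}\label{sec:gen}

\subsection{Codes attaining both weight bounds}

We start from a path of lines inside the tetrahedron and add random affine lines of $X$. Random projective lines were used to construct short minimal codes by H\'eger and Nagy \cite{HN}, and lines along the edges of a graph were used in \cite{ABDN}.

\begin{theorem}\label{thm:C}
Let $k\ge3$ and $n\ge\min\{\kappa_q qk,\ q^{k-2}+q(k-1)\}$; in particular, $n\ge3qk$ suffices. Then there is a minimal $[n,k]$ code over $\F_q$ with
$$w_{\min}=(q-1)(k-1)+1\quad\text{and}\quad w_{\max}=n-k+1.$$
Hence the smallest value of $w_{\min}/w_{\max}$ among minimal $[n,k]$ codes is
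\begin{equation}\label{eq:opt}
\frac{(q-1)(k-1)+1}{n-k+1}.
\end{equation}
If also $n\le q^{k-2}+q(k-1)$, the code can be chosen projective.
\end{theorem}

\begin{proof}
Let $P$ consist of the $q(k-1)+1$ vectors
$$\be_1,\dots,\be_k\quad\text{and}\quad\be_{i+1}+\tau\be_i\quad(1\le i<k,\ \tau\ne0).$$
Put $c=x_1+\dots+x_k$ and $h=x_2+\dots+x_k$. The zeros of $c$ in $P$ are the $k-1$ vectors $\be_{i+1}-\be_i$. The zeros of $h$ are $\be_1$ and the $k-2$ vectors $\be_{i+1}-\be_i$ with $i\ge2$. So for any list consisting of $P$ and points of $X$, the words $c$ and $h$ have the required weights. By Lemma~\ref{lem:known}, it remains to make the code minimal.

Condition (i) of Theorem~\ref{thm:crit} holds by the description of the zeros. If $a\notin\langle c\rangle$, then $a(\be_i)\ne a(\be_{i+1})$ for some $i$. The form $a$ vanishes on a member of $P\cap\langle\be_i,\be_{i+1}\rangle$, and this member is not $\be_{i+1}-\be_i$. So (ii) holds. Adding all of $X$ gives (iii). Since $P\cap X=\{\be_2-\be_1\}$, this produces a projective minimal code of length $q^{k-2}+q(k-1)$.

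To use fewer points of $X$, we count the pairs $(a,b)$ that $P$ does not separate. Such a pair is determined by the sequence $z_i=(a(\be_i),b(\be_i))\in\F_q^2$, which has two properties. First, each $z_i$ is zero or has nonzero first entry. Second, consecutive terms are linearly dependent, since otherwise $(a,b)$ takes the value $(0,1)$ on $\langle\be_i,\be_{i+1}\rangle$.

Let $u_j$ count the sequences of length $j$ with these properties. Exactly $u_{j-1}$ of them end in zero, and each of these has $q^2-q+1$ extensions. Each of the others has $q$ extensions. Thus
$$u_0=1,\qquad u_1=q^2-q+1,\qquad u_{j+1}=qu_j+(q-1)^2u_{j-1}.$$
Since $\lambda^2=q\lambda+(q-1)^2$ and $\lambda\ge q$, induction gives $u_k\le q\lambda^k$.

For independent $a,b$, the $q$ pairs $(a,b+\tau a)$ are separated by the same vectors. The independent pairs not separated by $P$ therefore fall into fewer than $\lambda^k$ such classes. The inequality is strict because $u_k$ also counts the pair $(0,0)$.

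Choose $M=\lceil(\kappa_q-1)k\rceil$ independent random lines as in Lemma~\ref{lem:reg}(2). The expected number of regular classes separated neither by $P$ nor by these lines is less than $\lambda^k\rho^M\le1$. Some choice therefore satisfies (iii). After repetitions are removed, the code is projective and its length is at most
$$q(k-1)+1+qM<\kappa_q qk+1.$$
Finally, append points of $X$ to the shorter of the two codes until its length is $n$, using new points while any remain.
\end{proof}

The largest maximum weight is also compatible with a long interval of minimum distances.

\begin{corollary}
Let $k\ge3$, and let $d$ be an integer with
$$(q-1)(k-1)+1\le d\le\frac{q-1}q\,n-3qk-\sqrt{nk\ln q}.$$
Then there is a minimal $[n,k,d]$ code with $w_{\max}=n-k+1$.
\end{corollary}

\begin{proof}
Take the code of length $3qk$ from Theorem~\ref{thm:C} and append $N=n-3qk$ columns with $h=1$. The result is always minimal with $\wt(h)=n-k+1$. If the new columns lie in $X$, its minimum distance is $(q-1)(k-1)+1$.

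If they are instead uniform and independent in $\{h=1\}$, the weight on them of a form $a\notin\langle h\rangle$ is binomial with parameters $N$ and $1-1/q$. By Hoeffding's inequality, it is below $(1-1/q)N-\sqrt{Nk\ln q}$ with probability at most $q^{-2k}$. So some choice has minimum distance at least $d$. Passing from the first choice to this one a column at a time, we meet a code with minimum distance exactly $d$.
\end{proof}

\subsection{What happens at shorter lengths?}

One might expect \eqref{eq:opt} to be attained whenever a minimal $[n,k]$ code exists. The next result shows that this is false.

\begin{proposition}\label{prop:low}
A minimal $[n,k]$ code with $k\ge3$ and $w_{\min}=(q-1)(k-1)+1$ has $n\ge(q-1)k+3$.
\end{proposition}

\begin{proof}
Discard zero columns and let $c$ have weight $d=w_{\min}$. For $a\notin\langle c\rangle$, each of the $q$ words $a+\tau c$ has at least $k-1$ zeros, by Lemma~\ref{lem:known}. A column with $c\ne0$ is a zero of exactly one of them. Since $q(k-1)>d$, the form $a$ vanishes on a column in $\ker c$. Thus the dual space of $\ker c$ is a union of $n-d$ proper subspaces, which requires $n-d\ge q+1$.
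\end{proof}

For $k=3$, Theorem~\ref{thm:C} and Proposition~\ref{prop:low} show that \eqref{eq:opt} is attained if and only if $n\ge3q$. However, for square $q\ge9$, two disjoint Baer subplanes give a minimal code of dimension $3$ and length $2q+2\sqrt q+2<3q$; see \cite[Section 1.2]{ABNR}.

The AB condition itself can still be violated at all lengths except possibly the shortest two. Let $\mu(k,q)$ be the least length of a minimal code of dimension $k$ over $\F_q$. We show that the lengthening method of \cite{CCXL} needs only two coordinates when applied to a shortest code.

\begin{proposition}
For $k\ge2$ and every $n\ge\mu(k,q)+2$, some minimal $[n,k]$ code violates the AB condition. The constant $2$ cannot be reduced in general.
\end{proposition}

\begin{proof}
In a shortest minimal code some independent pair is separated by exactly one column, since otherwise a column could be deleted. By \eqref{eq:id},
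$$qw_{\min}\le(q-1)w_{\max}+q\le(q-1)(w_{\max}+2).$$
Choose independent words $c$ and $h$ of minimum and maximum weight, and append $n-\mu(k,q)\ge2$ columns from $X$. The resulting code is minimal and violates the AB condition.

Finally, $\mu(3,2)=6$ by Lemma~\ref{lem:known} and Theorem~\ref{thm:C}, while every binary minimal $[7,3]$ code has ratio at least $3/5$ by Lemma~\ref{lem:known}.
\end{proof}

\section{Concluding remarks}\label{sec:end}

For the construction used by Heng, Ding and Zhou, we have found every minimum distance compatible with minimality and failure of the AB condition, and the smallest ratio at each distance. For general minimal codes, we have found the smallest ratio at all lengths $n\ge\kappa_q qk$.

Two questions are not settled here. The first is the smallest ratio for $\mu(k,q)\le n<\kappa_q qk$; Proposition~\ref{prop:low} shows that it is not always given by \eqref{eq:opt}. The second is to replace the random choices in Theorems~\ref{thm:B} and~\ref{thm:C} by explicit ones, preferably with known weight distributions.

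\begin{thebibliography}{99}\small
\bibitem{ABN} G. N. Alfarano, M. Borello, A. Neri, A geometric characterization of minimal codes and their asymptotic performance, Adv. Math. Commun. 16 (2022); arXiv:1911.11738.
\bibitem{ABNR} G. N. Alfarano, M. Borello, A. Neri, A. Ravagnani, Three combinatorial perspectives on minimal codes, SIAM J. Discrete Math. 36 (2022); arXiv:2010.16339.
\bibitem{ABDN} N. Alon, A. Bishnoi, S. Das, A. Neri, Strong blocking sets and minimal codes from expander graphs, arXiv:2305.15297.
\bibitem{AB} A. Ashikhmin, A. Barg, Minimal vectors in linear codes, IEEE Trans. Inf. Theory 44 (1998).
\bibitem{BB} D. Bartoli, M. Bonini, Minimal linear codes in odd characteristic, arXiv:1811.06829.
\bibitem{BBG} D. Bartoli, M. Bonini, B. G\"une\c{s}, An inductive construction of minimal codes, arXiv:1911.09093.
\bibitem{BDGP} A. Bishnoi, J. D'haeseleer, D. Gijswijt, A. Potukuchi, Blocking sets, minimal codes and trifferent codes, arXiv:2301.09457.
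\bibitem{BoBo} M. Bonini, M. Borello, Minimal linear codes arising from blocking sets, arXiv:1907.04626.
\bibitem{BS} A. E. Brouwer, A. Schrijver, The blocking number of an affine space, J. Combin. Theory Ser. A 24 (1978).
\bibitem{CH} S. Chang, J. Y. Hyun, Linear codes from simplicial complexes, Des. Codes Cryptogr. 86 (2018).
\bibitem{CCXL} H. Chen, Y. Chen, C. Xie, H. Lao, Minimal linear codes violating the Ashikhmin--Barg condition from arbitrary projective linear codes, arXiv:2505.07130.
\bibitem{DHZ} C. Ding, Z. Heng, Z. Zhou, Minimal binary linear codes, IEEE Trans. Inf. Theory 64 (2018).
\bibitem{HN} T. H\'eger, Z. L. Nagy, Short minimal codes and covering codes via strong blocking sets in projective spaces, arXiv:2103.07393.
\bibitem{HDZ} Z. Heng, C. Ding, Z. Zhou, Minimal linear codes over finite fields, Finite Fields Appl. 54 (2018); arXiv:1803.09988.
\bibitem{J} R. E. Jamison, Covering finite fields with cosets of subspaces, J. Combin. Theory Ser. A 22 (1977).
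\bibitem{LGL} H. Liu, X. Guo, Q. Liao, Construction of minimal ternary linear codes with dimension $m+2$ via Krawtchouk polynomials, arXiv:2605.14848.
\bibitem{LL} H. Liu, Q. Liao, Construction of ternary minimal linear codes with dimension $n+r$ via index codes and the access structures of their dual codes, arXiv:2611.24072.
\bibitem{MS} F. J. MacWilliams, N. J. A. Sloane, The Theory of Error-Correcting Codes, North-Holland, 1977.
\bibitem{MQRT} S. Mesnager, Y. Qi, H. Ru, C. Tang, Minimal linear codes from characteristic functions, arXiv:1908.01650.
\bibitem{Pelen} R. M. Pelen, Optimal and minimal $p$-ary linear codes from generalized order ideals of hierarchical posets, arXiv:2609.33128.
\bibitem{TQLZ} C. Tang, Y. Qiu, Q. Liao, Z. Zhou, Full characterization of minimal linear codes as cutting blocking sets, IEEE Trans. Inf. Theory 67 (2021).
\bibitem{WLC} X. Wu, W. Lu, X. Cao, Minimal linear codes constructed from functions, arXiv:1911.11632.
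\end{thebibliography}

\end{document}
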